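\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

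\title{On supergroups whose pro-reductive envelope is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semisimplified representation category of a supergroup $G$ defines a pro-reductive supergroup $G^{red}$. Heidersdorf computed it for $GL(m|1)$, where it is algebraic. We find all complex algebraic supergroups for which $G^{red}$ is algebraic, with no hypothesis on the even part, and describe $G^{red}$ in each case. The building blocks are five small unipotent supergroups, the basic supergroups of defect one, and two of queer type.
\end{abstract}

\maketitle

\section{Introduction}

Representations of a complex algebraic supergroup $G$ are rarely completely reducible. One recovers a semisimple tensor category by dividing $\Rep(G)$ by the ideal $\mathcal N$ of negligible morphisms. Its simple objects are the indecomposable modules of non-zero superdimension. By Deligne's theorem \cite{De} it is the category of super representations of a supergroup scheme $G^{red}$, the pro-reductive envelope. This envelope is algebraic, i.e.\ of finite type, exactly when all these modules are summands of tensor powers of a single module.

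For an ordinary algebraic group, the envelope is algebraic if and only if the unipotent radical has dimension at most one (O'Sullivan, \cite[Theorem C.5]{AK}). In the super case, the main theorem of Heidersdorf \cite{H} says that
\[ GL(m|1)^{red}\cong GL(m-1)\times GL(1)\times GL(1). \]
(We omit the factor $\Z/2\Z$ which records the parity in \cite{H}.) Entova-Aizenbud, Serganova and Sherman \cite{ESS} extended this to all basic supergroups of defect one. The unipotent supergroup $\Ga^{1|1}$, whose Lie superalgebra has a basis $y,[y,y]$ with $y$ odd, has envelope $OSp(1|2)$ by \cite{ES}. In contrast, $GL(m|n)^{red}$ is not algebraic for $m,n\geq2$ \cite{H,HW1,HW2}.

We determine the exact range in which a theorem of Heidersdorf's kind holds. Write the identity component as $G^0=O\times G'$, where $O$ collects the direct factors $OSp(1|2n)$. (This symbol always denotes the connected supergroup.) Let $S$ be the closed subgroup generated by the odd part of $\Lie(G')$ and the unipotent radical of the even subgroup $G_{ev}$. It is normal, and $G/S$ is linearly reductive. Let $T$ be the maximal central torus of $S$.

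\begin{thm}\label{main}
Let $G$ be any complex affine algebraic supergroup. Then $G^{red}$ is algebraic if and only if $S/T$ occurs in the table below. In that case there is an exact sequence
\[ 1\to S^{red}\to G^{red}\to G/S\to 1. \]
\begin{center}\upshape
\begin{tabular}{l|l}
$S/T$ & $S^{red}$\\ \hline
$1$ or $\Ga^{0|1}$ & $1$\\
$\Ga^{0|2}$ & $GL(1)$\\
$\Ga$ & $SL(2)$\\
$\Ga^{1|1}$ & $OSp(1|2)$\\
$\Lie(S/T)$ simple basic of defect one & as computed in \cite{ESS}\\
$\Lie(S/T)=\mathfrak{pq}(2)$ or $\mathfrak{psq}(3)$ & $GL(1)\times GL(1)$
\end{tabular}
\end{center}
\end{thm}

The entries of the first five rows are known. We prove the last row, the exact sequence, and the completeness of the list. For the classical series this gives the following.

\begin{cor}\label{series}
The envelope of $GL(m|n)$ or $OSp(m|2n)$ is algebraic if and only if the defect is at most one. The envelope of $Q(n)$ or $P(n)$ is algebraic if and only if $n\leq2$, and that of $SQ(n)$ if and only if $n=1,3$. Moreover
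\[ Q(2)^{red}\cong SQ(3)^{red}\cong GL(1)^2,\qquad P(2)^{red}\cong GL(1)^3 . \]
\end{cor}

We exclude supergroups by two methods. The first is to construct a continuous family of indecomposable modules of non-zero superdimension, as is done for $GL(m|n)$ in \cite[Section 4]{H}. The second measures the torsion in a one-parameter degeneration of the Duflo--Serganova complex. This torsion is bounded on the tensor powers of any module, and we construct indecomposable modules of non-zero superdimension on which it is unbounded. The two queer cases are computed from the descriptions of their blocks in \cite{MM,GS}. We make no attempt to describe the envelopes that are not algebraic.

\section{Preliminaries}\label{prelim}

\textit{Supergroups.} We work over $\C$. Modules are finite-dimensional unless stated otherwise, morphisms are even, and $\Pi$ is the parity shift. We write $\g=\g_0\oplus\g_1$ for $\Lie(G)$, $U$ for the unipotent radical of $G_{ev}$, and $\fu=\Lie(U)$. For a $G_{ev}$-module $E$ put $\Ind E=\cU(\g)\otimes_{\cU(\g_0)}E$. If $U=1$, then $G$ is called quasireductive. In that case $\Rep(G)$ is a Frobenius category \cite{Se}, and $\Omega$ denotes the syzygy functor of its stable category.

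\medskip
\textit{The factor $O$.} The connected supergroup $OSp(1|2n)$ has trivial centre. Its Lie superalgebra is perfect and has neither outer derivations nor non-split central extensions. The ideals of $\g$ of this type therefore integrate to a direct factor $O$ of $G^0$, with a canonical complement $G'$.

The condition $O=1$ passes to the quotient by a central torus or by a normal subgroup $\Ga$. Indeed, the preimage of an ideal $\mathfrak{osp}(1|2n)$ would be a split central extension, and its derived algebra would be an ideal of the same type. Note also that $G'/S$ is an ordinary reductive group, and that $S$ has no non-trivial characters.

\medskip
\textit{Homological elements.} An element $x\in\g_1$ is homological if $x^2=\frac12[x,x]$ is semisimple. Then $DS_xM$ is the cohomology of $x$ on $\ker(x^2|_M)$; see \cite{DS,ESS}. It has the same superdimension as $M$, and short exact sequences give long exact sequences. If $x\neq0$, then $DS_x\Ind E=0$, because $x$ acts on the associated graded space $\bigwedge\g_1\otimes E$ by exterior multiplication. In particular $DS_x$ kills projective modules.

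\begin{lem}\label{ideals}
If $\dim U\leq1$, a non-abelian minimal ideal $\fj$ of $\g$ is a simple Lie algebra, a classical simple Lie superalgebra, or $\mathfrak k[\xi]=\mathfrak k\otimes\bigwedge(\xi)$ for a simple Lie algebra $\mathfrak k$. In particular $\fj$ is a semisimple $\fj_0$-module.
\end{lem}

\begin{proof}
By \cite{K1,Ch1} we have $\fj=\mathfrak s\otimes\bigwedge(\xi_1,\dots,\xi_n)$ with $\mathfrak s$ simple. The space $[\fj_0,\operatorname{rad}\fj_0]$ lies in $\fu$. It contains $[\mathfrak s_0,\mathfrak s_0]\xi_1\xi_2$ if $n\geq2$, and $\mathfrak s_1\xi_1$ if $n=1$. If $\mathfrak s$ is of Cartan type and not classical, it contains the non-trivial constituents of the component of degree two. So it has dimension at least two in all cases not listed.
\end{proof}

\section{The pro-reductive envelope}

We call an indecomposable module \emph{non-negligible} if its superdimension is non-zero. As recalled above, $G^{red}$ is algebraic if and only if there is a module $X$ such that every non-negligible indecomposable module is a summand of some $X^{\otimes n}$. There are then only countably many such modules.

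\subsection{Normal subgroups}
For statements related to part (b) below, see \cite{EO} and \cite[Section 2]{ESS}.

\begin{lem}\label{normal}
Let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item[(a)] $(G/N)^{red}$ is a quotient of $G^{red}$.
\item[(b)] If $G/N$ is linearly reductive, restriction gives an exact sequence $N^{red}\to G^{red}\to G/N\to1$. The first map is injective if $G/N$ is finite.
\item[(c)] If $N$ is a central torus and $G$ has no non-trivial characters, then $G^{red}=(G/N)^{red}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inclusion $\Rep(G/N)\subset\Rep(G)$ is full, so it induces a full embedding of the semisimplifications.

(b) Suppose that an indecomposable $G$-module $M$ has a trivial $N$-summand. Then the pairing between the semisimple $G/N$-modules $M^N$ and $(M^*)^N$ is non-zero. So a simple submodule of $M^N$ splits off from $M$, and $M$ is a $G/N$-module. A morphism $\one\to M$ is negligible exactly when it is not split injective. By rigidity, restriction therefore preserves negligible morphisms and defines $N^{red}\to G^{red}$.

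Let $H$ be the image of this map, and let $H'\supset H$ be the kernel of $G^{red}\to G/N$. Both are linearly reductive, and we have just seen that they have the same invariants in every $G^{red}$-module. Hence $H=H'$. If $G/N$ is finite, every $N$-module is a summand of a restricted module, which gives injectivity.

(c) If $N$ acts on an indecomposable module $M$ by $\chi$, it acts on the Berezinian of $M$ by $\chi^{\sdim M}$. So $\chi=1$ if $M$ is non-negligible.
\end{proof}

\begin{lem}\label{inj}
If $S^{red}$ is algebraic, then $S^{red}\to G^{red}$ is injective.
\end{lem}

\begin{proof}
We may assume $G=G'$. Let $M$ be a non-negligible indecomposable $S$-module. The stabilizer of its isomorphism class in the connected group $G_{ev}$ is a constructible subgroup of countable index, hence is all of $G_{ev}$. The spaces $\Hom_S(M,M^g)$ thus have constant dimension and form a vector bundle on the affine variety $G/S$.

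Choose a section with value $\mathrm{id}_M$ at the origin. It is an $S$-morphism from $M$ to the rationally induced module $\Ind_S^GM$, and it splits the evaluation map. Its image lies in a finite-dimensional $G$-submodule. So $M$ is a summand of a restricted module.
\end{proof}

\subsection{Torsion exponents}
Put $A=\C[[t]]$. An \emph{arc} consists of an element $x\in\g_1\otimes A$, with $x^2\in\Lie(D)\otimes A$ for some torus $D\subset G$, together with a $\Z/2$-graded $A$-form $M_A$ of $M\otimes\C((t))$ for every module $M$. We require $M_A$ to be stable under $x$ and $D$, functorial in $M$, and compatible with tensor products. Let $e(M)$ be the least $e\geq0$ such that $t^e$ kills the torsion of $M_A/xM_A$.

\begin{lem}\label{exp}
If $G^{red}$ is algebraic, then for every arc the function $e$ is bounded on the non-negligible indecomposable modules.
\end{lem}

\begin{proof}
Decompose $M_A$ into the eigenspaces $M(\alpha)$ of $x^2$. All possible eigenvalues lie in one finite-dimensional $\C$-subspace of $A$, so the non-zero ones divide a fixed power $t^{e_0}$. Since $e$ does not increase on summands, it suffices to prove
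\[ e(M\otimes M')\leq\max(e(M),e(M'),e_0). \]

On an eigenspace with $\alpha\neq0$, the cokernel of $x$ is killed by $\alpha$. On the zero eigenspace $\bigoplus_\alpha M(\alpha)\otimes M'(-\alpha)$, the torsion of the cokernel is the torsion of the cohomology. For $\alpha\neq0$, the homotopy $x\otimes1$ shows that $2\alpha$ kills the cohomology of the corresponding summand. Finally, $M(0)$ and $M'(0)$ are sums of complexes $A$ and $A\xrightarrow{t^j}A$ with $j\leq\max(e(M),e(M'))$. Multiplication by $t^j$ is null-homotopic on the latter complex, hence also on its tensor product with any other.
\end{proof}

\section{On the quasireductive case}

In this section $G$ is connected and quasireductive.

\subsection{Base points}
A subspace $\fc\subset\g_1$ is \emph{toral} if $[\fc,\fc]$ lies in the Lie algebra of a torus centralizing $\fc$. A \emph{linear system} is a $G_{ev}$-stable space $V$ of forms of one degree on $\g_1$, all annihilated by $[\g_1,\g_1]$. A form spanning a linear system is a \emph{semi-invariant}. The next proof combines the functor of \cite{BGG} with Carlson's construction of modules from cohomology classes \cite{Ca}.

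\begin{prop}\label{base}
Let $\fc$ be toral, and let $\cO$ be its local ring at a point $p\neq0$. If a linear system $V$ generates a non-principal ideal $J\subset\cO$, then $G^{red}$ is not algebraic.
\end{prop}

\begin{proof}
Let $D$ be the smallest torus whose Lie algebra contains $[\fc,\fc]$. On each non-zero $D$-weight space of a module $M$ some $y\in\fc$ acts invertibly, so $\sdim M=\sdim M^D$. The tautological element of $\fc\otimes\cO$ makes $\Phi(M)=M^D\otimes\cO$ a $\Z/2$-graded complex. The functor $\Phi$ is exact. It sends projective modules to contractible complexes, since their fibre at $p$ is acyclic. So $\Phi$ is a triangulated functor from the stable category to the homotopy category.

Let $d$ be the degree of $V$. Let $V_n$ be the dual of the span of the $n$-fold products of elements of $V$, regarded as a $G$-module killed by $\g_1$. Its cohomology is $\Hom_{G_{ev}}(S^\bullet\g_1,V_n)$, since the relative cochain complex has zero differential \cite{BKN}. Evaluation thus gives a stable morphism
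\[ f_n:\one\to\Omega^{-nd}\Pi^{nd}V_n. \]
Up to a non-zero scalar, $\Phi(f_n):\cO\to V_n\otimes\cO$ is given by the same forms. To see this, restrict to the subgroup with Lie superalgebra $\Lie(D)\oplus\fc$. Its cohomology ring is $\C[\fc]$. A linear form $\lambda$ corresponds to the two-dimensional extension on which $y\in\fc$ acts by $\lambda(y)$, so $\Phi$ sends it to multiplication by $\lambda$.

Let $C_n$ be a cone of $f_n$. Then $\Phi(C_n)$ is homotopy equivalent to the minimal complex $\cO\to V_n\otimes\cO$, whose entries generate $J^n$. Minimal complexes are unique up to isomorphism, so this is the direct sum of the minimal complexes of the indecomposable summands of $C_n$. Its odd part has rank one. Hence one summand $M$ has minimal complex $\cO\to\cO^r$, again with entries generating $J^n$. As $\cO$ is factorial, $J^n$ is not principal. Thus $\sdim M=r-1\neq0$.

Choose a line $x=p+tq$ in $\fc$ on which $J$ does not vanish identically. For the arc given by $x$ and $M_A=M\otimes A$ we get $e(M)\geq n$. Now apply Lemma \ref{exp}.
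\end{proof}

\begin{cor}\label{crit}
Let $\fc$ be toral. Then $G^{red}$ is not algebraic in either of the following cases.
\begin{enumerate}
\item[(a)] The common zero set in $\fc$ of finitely many linear systems has codimension at least two and contains a non-zero point.
\item[(b)] $\dim\fc\geq3$, and two semi-invariants are algebraically independent on $\fc$.
\end{enumerate}
\end{cor}

\begin{proof}
Pass to powers of equal degree and take their span. In case (b), the two forms on $\fc$ remain non-constant after division by their greatest common divisor, so the quotients have a common zero $p\neq0$.
\end{proof}

\subsection{Minimal ideals}

\begin{lem}\label{almost}
Let $\fj$ be a non-abelian minimal ideal of $\g$ with zero centralizer, other than a Lie algebra or $\mathfrak{osp}(1|2n)$. If $G^{red}$ is algebraic, then one of the following holds:
\begin{itemize}
\item $\g=\fj$ is basic of defect one or is $\mathfrak{psq}(3)$;
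\item $\fj=\mathfrak{sl}_2[\xi]$ and $\g_1$ generates $\fj\rtimes\C\partial_\xi\cong\mathfrak{pq}(2)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\fj\subset\g\subset\operatorname{Der}\fj$. We go through the cases of Lemma \ref{ideals}, using the description of derivations in \cite{K1}. In defect one all derivations are inner.

Let $\fj$ be basic of defect at least two. Then $\g_1=\fj_1$ consists of matrices with odd blocks $B,C$. Let $\fc$ be spanned by the root vectors for $\pm(\epsilon_i-\delta_i)$, $i=1,2$, with coordinates $u_i,v_i$. If $\fj\neq\mathfrak{psl}(2|2)$, apply Corollary \ref{crit}(b) to $\tr(BC)^2$ and $\tr(BC)^4$. These restrict to non-zero multiples of $\sum(u_iv_i)^2$ and $\sum(u_iv_i)^4$. If $\fj=\mathfrak{psl}(2|2)$, the $\fj_0$-invariant quadratic forms are a linear system with basis $\det B$, $\tr BC$, $\det C$. They restrict to $u_1u_2$, $u_1v_1+u_2v_2$, $v_1v_2$, and (a) applies.

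Let $\fj=\mathfrak{spe}(n)$ with $n\geq3$, so that $B$ is symmetric and $C$ is skew. Let $\fc$ be given by
\[ B=u(E_{12}+E_{21})+w(E_{33}+\dots+E_{nn}),\qquad C=v(E_{12}-E_{21}). \]
Apply (b) to $\det B=-u^2w^{n-2}$ and $\tr(BC)^2=2u^2v^2$.

Let $\fj=\mathfrak{psq}(n)$ with $n\geq3$. Then $\g_1$ is $\mathfrak{sl}_n$ or $\mathfrak{gl}_n$. Unless $\g=\mathfrak{psq}(3)$, part (b) applies to the diagonal matrices and the forms $\tr y^2$, $\tr y^3$.

Let $\fj=\mathfrak k[\xi]$. Minimality forces $\g_1=\mathfrak k\xi\oplus\C\partial_\xi$. Take $\fc=\mathfrak h\xi\oplus\C\partial_\xi$ for a Cartan subalgebra $\mathfrak h$ of $\mathfrak k$. Unless $\mathfrak k=\mathfrak{sl}_2$, part (b) applies to the Killing form and the coefficient of $\partial_\xi$.
\end{proof}

\begin{lem}\label{oddab}
Let $G=\fa\rtimes R$, with $\fa$ an odd vector group of dimension at least three and $R$ connected reductive. Then $G^{red}$ is not algebraic.
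\end{lem}

\begin{proof}
The modules whose odd part is killed by $\fa$ are the representations of a bipartite quiver. Its sources and its sinks are indexed by the simple $R$-modules, with $\dim\Hom_R(\fa\otimes V_\lambda,V_\mu)$ arrows from $\lambda$ to $\mu$. Far from the walls, every vertex has valency $\dim\fa\geq3$. So there is a finite connected full subquiver which is neither Dynkin nor Euclidean.

The fundamental region of this subquiver contains an open cone. By Kac's theorem \cite{K2}, each dimension vector in this cone supports a positive-dimensional family of indecomposable representations. Choosing one off the hyperplane $\sdim=0$ gives uncountably many non-negligible indecomposable modules.
\end{proof}

\begin{thm}\label{qr}
Suppose that $O=1$ and $G^{red}$ is algebraic. Then either $S/T=\Ga^{0|d}$ with $d\leq2$, or $\Lie(S/T)$ is $\mathfrak{pq}(2)$, $\mathfrak{psq}(3)$ or simple basic of defect one. In each case $\g_1$ has a toral subspace of dimension $\min(2,\dim\g_1)$.
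\end{thm}

\begin{proof}
We may divide by the maximal central torus, and so assume that the even centre of $\g$ is zero. The even part of an abelian ideal acts both semisimply and nilpotently on $\g$. So abelian ideals are odd, and they commute with $\g_1$. Ideals which are simple Lie algebras are direct factors, and we divide by these too.

Suppose first that all minimal ideals are abelian, and let $\fa$ be their sum. If $\mathfrak n$ is a $\g_0$-complement of $\fa$ in $\g_1$, then $\mathfrak n+[\mathfrak n,\mathfrak n]$ is an ideal containing no minimal ideal. Thus $\g_1=\fa$, and $\dim\fa\leq2$ by Lemma \ref{oddab}.

Now let $\fj$ be a non-abelian minimal ideal. Lemma \ref{almost} applies to the image of $G$ in $GL(\fj)$. In each remaining case there are a toral subspace $\fc\subset\fj_1$ of dimension at least two and a non-constant semi-invariant $\kappa$ on $\fj_1$ with $\kappa|_\fc\neq0$. For $\mathfrak{sl}_2[\xi]$ take $\fc=\fj_1$ and the Killing form. Otherwise take for $\fc$ the sum of two opposite isotropic root spaces, or the diagonal matrices of $\mathfrak{psq}(3)$. Then $\kappa(y)=\tr((\operatorname{ad}y^2)^j|_\fj)$ works for a suitable $j$, because $y^2$ is non-zero and semisimple for general $y\in\fc$.

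Suppose that $\fj'$ is a second minimal ideal. If it is non-abelian, choose $\fc'$ and $V'=\C\kappa'$ in the same way. If it is abelian, put $\fc'=\fj'$ and $V'=(\fj')^*$. Extend all these forms to $\g_1$ using a $G_{ev}$-complement of $\fj_1\oplus\fj_1'$. On the toral space $\fc\oplus\fc'$, the common zeros of $\kappa$ and $V'$ have codimension at least two and include a non-zero point of $\fc$. This contradicts Corollary \ref{crit}(a).

So $\fj$ is the only minimal ideal. Its centralizer is therefore zero, and Lemma \ref{almost} applies to $G$ itself.
\end{proof}

\section{On the non-quasireductive case}

Now let $G$ be connected with $U\neq1$, and write $G_{ev}=U\rtimes R$.

\subsection{Complete modules}
Let $\widehat\cU=\cO(U)^*$ be the completion of $\cU(\fu)$ at its augmentation ideal $\fm$. A \emph{complete module} is an inverse limit of finite-dimensional $G$-modules which is finitely generated over $\widehat\cU$. Submodules are closed and morphisms are continuous. We write $\fr^nF$ for the radical series of $F$, and $F_n$ for the submodule generated by $\fm^nF$.

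The projective cover $P(L)$ of a simple module $L$ is the dual of the injective hull of $L^*$. It is a summand of $\Ind(\widehat\cU\otimes L|_R)$. It is therefore complete, and as a $G_{ev}$-module it is $\widehat\cU\otimes W$ with $W=P(L)/\fm P(L)$.

Let $\Lambda\subset\cU(\g)$ be the antisymmetrized copy of $\bigwedge\g_1$, and put $N=\dim\Lambda$. Choose $c\geq1$ with $(\operatorname{ad}\fu)^c\Lambda=0$. Write $\ell$ for the length over $R$. By highest weight theory, tensoring with $\Lambda$ or $\Lambda^*$ multiplies $\ell$ by at most $N$. Every complete module $F$ satisfies
\begin{equation}\label{filt}
\fm^cF\subset\fr F,\qquad \fm^nF\subset F_n\subset\fm^{n-c+1}F,\qquad \fr^{Nn}F\subset F_n .
\end{equation}
The first two statements follow by commuting $\Lambda$ with $\fu$, since $L=\Lambda L^U$ for simple $L$ and $F_n=\Lambda\fm^nF$. For the third, $F_n/F_{n+1}$ is a quotient of $\Ind(\fm^nF/\fm^{n+1}F)$. This is a direct sum of modules $\Ind V$ with $V$ simple, each of length at most $N$. Likewise $\ell(L)\leq N$ for every simple $G$-module $L$.

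\subsection{Unipotent radical of dimension at least two}

\begin{lem}\label{wide}
If $\dim U\geq2$, there is a simple module $L$ such that $\one$ is a composition factor of $P(L)$ and infinitely many radical layers of $P(L)$ have length at least four.
\end{lem}

\begin{proof}
The space $\fv=\fu/[\fu,\fu]$ has dimension at least two. For an $R$-module $V$ put
\[ \gamma(V)=\limsup_{n}\frac1n\sum_{j<n}\ell(V\otimes S^j\fv). \]
Suppose the lemma is false, and let $\one$ occur in $P=P(L)$. By \eqref{filt} we have $\ell(P/\fm^nP)\leq3N^2n+O(1)$. Since $\fm^j/\fm^{j+1}$ maps onto $S^j\fv$, it follows that $\gamma(W)\leq3N^2$ for $W=P/\fm P$. The module $L$ embeds in the module coinduced from $L/\fm L$, and hence, over $R$, in $\Lambda^*\otimes W$. Therefore $\gamma(L)\leq C:=3N^3$.

Dualizing a module with simple top and simple socle shows that $\one$ occurs in $P(L)$ whenever $L^*$ occurs in $P(\one)$. Every $S^m\fv$ is an $R$-subquotient of $P(\one)$. Hence $\gamma(V)\leq C$ for each simple constituent $V$ of each $S^m\fv^*$.

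Taking $V=\one$ gives $\ell(S^m\fv)\leq C$ for infinitely many $m$. For these $m$ we get $\gamma(S^m\fv^*)\leq C^2$. But for $j\geq m$ the module $S^m\fv^*\otimes S^j\fv$ has $m+1$ constituents already over $GL(\fv)$. This is a contradiction.
\end{proof}

\begin{thm}\label{two}
If $\dim U\geq2$, there are uncountably many non-negligible indecomposable modules. In particular $G^{red}$ is not algebraic.
\end{thm}

\begin{proof}
Take $P=P(L)$ from Lemma \ref{wide} and put $Q=P\otimes\C^2$. We will place a parameter in a deep layer of $Q$ and adjust the superdimension near its top. Choose submodules $E^-\subset E^+$ of finite codimension in $Q$ with $E^+/E^-\cong\one$, and choose $a$ with $\fr^aQ\subset E^-$. Let $E$ be either of $E^\pm$.

Every morphism $E\to Q$ extends to $Q$. Indeed, Poincar\'e duality gives
\[ H^i(\fu,\widehat\cU)\cong H^{\dim U-i}(\fu,\cO(U))^*=0\qquad(i=0,1). \]
So there is a unique $\fu$-linear extension $\phi_0$. The formula $y\otimes v\mapsto y\phi_0(v)-\phi_0(yv)$ defines a $\fu$-morphism $\g\otimes Q/E\to Q$, which must be zero. Thus $\phi_0$ is a $G$-morphism.

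Moreover, $\Hom(E,Q)$ is the inverse limit of the finite-dimensional spaces $\Hom(E,Q/\fr^nQ)$. Hence, for all large $n$,
\begin{equation}\label{approx}
\text{every morphism $E\to Q/\fr^nQ$ agrees modulo $\fr^{a+1}Q$ with some $\phi_0\in\End Q$.}
\end{equation}

Fix $n>a$ such that \eqref{approx} holds for both $E^\pm$ and such that $\fr^nP/\fr^{n+1}P=Y_1\oplus\dots\oplus Y_4$ with all $Y_i\neq0$. For $s\in\C\setminus\{0,1\}$, let $l_1,\dots,l_4\subset\C^2$ be the lines of slopes $0,1,\infty,s$. Let $Z_s\subset\fr^nQ$ be the preimage of $\bigoplus Y_i\otimes l_i$, and put $M_s=E/Z_s$. Its superdimension does not depend on $s$, and it is non-zero for one of the two choices of $E$. Make this choice.

Let $\phi:M_s\to M_{s'}$ be a morphism, and choose $\phi_0$ by \eqref{approx}. The difference $\phi-\phi_0:E\to Q/Z_{s'}$ has image in $\fr^{a+1}Q/Z_{s'}$. For $j\geq a$ we have $\fr^jQ\subset\fr^{j-a}E$. So, for every $j$, the difference sends $E\cap\fr^jQ$ into the image of $\fr^{j+1}Q$. In particular it vanishes on $\fr^nQ$, whence $\phi_0(Z_s)\subset Z_{s'}$.

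Since $P$ has simple top, $\phi_0$ acts on all radical layers of $Q$ by a single matrix $g\in\End(\C^2)$. This matrix preserves $l_1,l_2,l_3$, so it is a scalar. The fourth line shows that $g=0$ unless $s=s'$. It follows that every morphism between different members of the family raises the finite filtrations induced by $\fr^\bullet Q$, and that every endomorphism is a scalar plus a map raising the filtration. So the $M_s$ are indecomposable and pairwise non-isomorphic.
\end{proof}

\subsection{Unipotent radical of dimension one}
Let $\fu=\C z$. A \emph{lattice} is a complete module which is free over $\C[[z]]$.

Suppose that $x$ is homological and commutes with $z$. Let $W_\bullet$ be the increasing monodromy filtration of $z$: on a Jordan block of size $n$ with generator $v$, the vector $z^jv$ has weight $n-1-2j$. It is compatible with tensor products and with all maps commuting with $z$. So $x$ and the forms $M_A=\sum_i W_iM\otimes t^iA$ define an arc. Comparing coefficients of $t$ shows that $e(M)\leq e$ implies
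\begin{equation}\label{strict}
xM\cap W_iM\subset x\,W_{i+e}M\qquad\text{for all }i .
\end{equation}

\begin{lem}\label{gap}
Suppose that $G^{red}$ is algebraic and that $x\neq0$ is homological with $[x,z]=0$. There is an integer $a_0$ with the following property. Let $E$ be a lattice, and let $a\geq a_0$ be such that $E_a/E_{a+1}$ has a composition factor of non-zero superdimension. Then:
\begin{enumerate}
\item[(a)] as an $x$-module, $E/zE$ has a direct summand $Y\neq0$ with $DS_xY=0$;
\item[(b)] if $E/E_{a-2c}$ is indecomposable, then $DS_x(E/zE)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the bound from Lemma \ref{exp}, and put $a_0=3c+e+2$. Let $\pi:F\to E$ be a projective cover, with kernel $F'$. Choose submodules $E_{a+1}\subset E^-\subset E^+\subset E_a$ with $\sdim(E^+/E^-)\neq0$, and put
\[ Z^\pm=(F')_c+\bigl(F_a\cap\pi^{-1}(E^\pm)\bigr). \]
Then $Z^+/Z^-\cong E^+/E^-$. So one of the two modules $M=F/Z^\pm$ has non-zero superdimension, and hence a non-negligible indecomposable summand $M'$. By \eqref{filt},
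\[ z^cF'+z^{a+1}F\ \subset\ Z^\pm\ \subset\ zF'+z^{a-c}F. \]
In particular $M/zM=F/zF$. Since $DS_xF=0$ and $z$ is injective on $F$, we get $DS_x(M/zM)=0$.

As $\C[[z]]$-modules, $M$ maps onto $E/z^{a-c}E$, and $z^cM$ is a quotient of $E$. Hence each Jordan block of $z$ on $M$ has size at most $c$, or size between $a-c$ and $a+1$. The space $K=\ker(z^c|_M)$ lies between the images of $F'$ and $F'+z^{a-2c}F$. Therefore
\[ M/(zM+K)=E/zE,\qquad K\subset\fr M. \]
Put $K'=K\cap M'$ and $Y=M'/(zM'+K')$. This is a direct summand of $E/zE$. It is non-zero, since otherwise $M'=K'\subset\fr M$.

Suppose that $DS_xY\neq0$. For this step replace $M'$ by the kernel of $x^2$, a summand stable under $x$ and $z$. With $m=a-2c$, the quotient $M'/(K'+z^mM')$ is a complex of free $\C[z]/(z^m)$-modules. It is the sum of a contractible complex and a complex $C\neq0$ with $xC\subset zC$. There is a vector $v\in C\setminus zC$ with $xv\in z^jC$ for some $j\geq m/2$. Indeed, if a first choice $v_0$ fails, then $xv_0=z^iv_1$ with $v_1\notin zC$ and $i<m/2$, and so $xv_1\in z^{m-i}C$. The vector $v$ represents a non-zero class in $DS_xY$.

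Lift $v$ to $M'$. All blocks have size at most $a+1$, so
\[ xv\in K'+z^jM'\subset W_{2c}M'. \]
By \eqref{strict} we have $xv=xv'$ for some $v'\in W_{2c+e}M'$. The generators of the long blocks have weight at least $a-c-1>2c+e$, so $v'\in zM'+K'$. As $M'/zM'$ is acyclic, the cycle $v-v'$ lies in $xM'+zM'$. Thus $v$ is a boundary in $Y$. This contradiction proves (a).

For (b), consider the submodule of $M$ generated by $K$ and $z^{a-2c}M$. It is stable under all endomorphisms, lies in $\fr M$, and has quotient $E/E_{a-2c}$. If this quotient is indecomposable, then so is $M$. Hence $M'=M$ and $Y=E/zE$.
\end{proof}

\begin{prop}\label{nohom}
If $\dim U=1$ and $G^{red}$ is algebraic, then no non-zero homological element commutes with $z$.
\end{prop}

\begin{proof}
\emph{Step 1: a quotient in which $z$ lies in an abelian ideal.} Let $\bar G$ be a quotient of least total dimension in which $U$ survives. Every normal subgroup of $\bar G$ with non-zero Lie superalgebra contains $U$. This applies to the algebraic hull $I$ of a minimal ideal $\fj$ of $\Lie(\bar G)$.

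If $\fj$ is abelian, so is $I$. Otherwise $\fj$ is a semisimple $I_{ev}$-module by Lemma \ref{ideals}, so $U$ acts trivially on it. In both cases the centre $\fb$ of $\Lie(I)$ is an abelian algebraic ideal containing $z$. The toral part of $\fb_0$ acts both semisimply and nilpotently on $\Lie(\bar G)$. It is therefore central, and zero by the choice of $\bar G$. So $\fb_0=\C z$.

\emph{Step 2: $\fb_1=0$.} In this step we work with $\bar G$, whose envelope is algebraic. Suppose that $0\neq x\in\fb_1$, and let $m=\dim\fb_1$. Given $n$, choose a quotient $X$ of $P(\one)$ of least dimension with $z^nX\neq0$. It has a simple socle $L^*$. Then $X^*$ is a quotient of $P(L)$ with socle $\one$ and $z^nX^*\neq0$. So $\one$ occurs in $P(L)_n$.

The lattice $E=\fb^mP(L)$ contains $z^mP(L)$. Hence $\one$ occurs in $E_a/E_{a+1}$ for some $a\geq n-m$. But $\fb^{m+1}=z\fb^m$ in the supercommutative algebra $\cU(\fb)$, so $x$ acts as zero on $E/zE$. For large $n$ this contradicts Lemma \ref{gap}(a). Thus $U$ is normal in $\bar G$, and $\bar G$ acts on $\fu$ by a character $\chi$.

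\emph{Step 3.} Suppose that $0\neq x\in\g_1$ is homological with $[x,z]=0$. Let $\bar P$ be the projective cover of $\one$ over $\bar G$, regarded as a lattice over $G$. Since $\bar P/\fr\bar P=\one$, some indecomposable summand $E$ of $\bar P$ or of $\fr\bar P$ has $DS_xE\neq0$. By Nakayama's lemma, $DS_x(E/zE)\neq0$.

The submodule $z\bar P\cong\chi\otimes\bar P$ lies in $\fr\bar P$ and has finite codimension, so it projects non-trivially to $E$. Thus $\chi$ occurs in $E$, and $\chi^{n+1}$ occurs in $E_n=z^nE$ for all $n$. So Lemma \ref{gap} applies to $E$ for arbitrarily large $a$.

Finally, $\End E$ is the inverse limit of the finite-dimensional algebras $\End(E/E_n)$. For large $n$, the algebras $\End E$ and $\End(E/E_n)$ therefore have the same image in $\End(E/\fr E)$. Idempotents of this image lift to $\End E$, so they are trivial. Hence $E/E_n$ is indecomposable for large $n$. This contradicts Lemma \ref{gap}(b).
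\end{proof}

\begin{thm}\label{onedim}
Suppose that $O=1$, $\dim U=1$ and $G^{red}$ is algebraic. Then $S/T$ is $\Ga$ or $\Ga^{1|1}$.
\end{thm}

\begin{proof}
If $[z,\g_1]\neq0$, choose $y\in\g_1$ with $x=[z,y]\neq0$ and $[z,x]=0$. Then $2[x,x]=(\operatorname{ad}z)^2[y,y]=0$, because $\C z$ is an ideal of $\g_0$. This contradicts Proposition \ref{nohom}. So $z$ commutes with $\g_1$. Hence $U$ is normal in $G$, and $G$ has no non-zero homological element.

Apply Theorem \ref{qr} to $G/U$. If $\dim\g_1\geq2$, we obtain a plane $\fc\subset\g_1$ with $[\fc,\fc]\subset\Lie(D)\oplus\C z$ for a torus $D\subset G$. The coefficient of $z$ in $y^2$ is a quadratic form on $\fc$. It has a non-trivial zero, and this zero is homological. So $\dim\g_1\leq1$.

If $\g_1=0$, then $S=U$. If $\g_1=\C y$, then $y^2$ is not semisimple, but it is semisimple modulo $\fu$. After scaling, its Jordan decomposition is $y^2=h+z$. The element $h$ commutes with $y$ and $z$, so it generates a central torus of $S$. The quotient by this torus is $\Ga^{1|1}$.
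\end{proof}

\section{Determination of $G^{red}$}

\subsection{The queer cases}
Let $G$ be connected with Lie superalgebra $\mathfrak{pq}(2)$ or $\mathfrak{psq}(3)$. The squares of the odd diagonal matrices span the even Cartan subalgebra, so all non-zero weight spaces have superdimension zero. A non-negligible indecomposable module therefore has integral weights.

Such a module lies in the principal block. For $\mathfrak{pq}(2)$ there is no other integral block. For $\mathfrak{psq}(3)$, a highest weight with $\sum\lambda_i=0$ which is not of the form $(j,0,-j)$ is typical and satisfies $\sum1/\lambda_i\neq0$. Its block consists of projective modules \cite[Section 2.6]{GS}.

The principal blocks are special biserial. We recall their description from \cite[Theorem 27]{MM} and \cite[Section 2.6]{GS}, identifying vertices which differ by a parity shift. The vertices are $\one,L_1,L_2,\dots$ and, for $\mathfrak{psq}(3)$ only, one more vertex $K$. All of them except $\one$ have superdimension zero \cite{Ch2,GS}. The quiver consists of arrows $L_j\rightleftarrows L_{j+1}$ and two cycles
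\[ \alpha:\ \one\to L_1\to\one,\qquad \beta:\ \one\to K\to\one . \]
For $\mathfrak{pq}(2)$ omit $K$, here and below, so that $\beta$ is a loop. Each of the two cycles changes the parity.

Let $p\in\{3,4\}$ be the length of $\alpha\beta$. Modulo the socle of the algebra, the non-zero paths of positive length are the arrows $L_j\rightleftarrows L_{j+1}$ and the subpaths of $\cdots\alpha\beta\alpha\beta\cdots$ of length less than $p$. The module $P(\one)$ has socle $\one$. Its radical modulo its socle is the sum of two uniserial modules
\[ H_1=(K\to\one\to L_1),\qquad H_2=(L_1\to\one\to K)\cong H_1^*, \]
each of superdimension $-1$.

By \cite{BR}, the non-projective indecomposable modules are string or band modules, and the middle term of an almost split sequence has at most two non-projective summands. Moreover, two strings are joined by an irreducible map if one arises from the other by attaching a hook or a cohook. This means attaching one letter, followed by the longest possible path in the opposite direction.

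\begin{thm}\label{queer}
In both cases $G^{red}\cong GL(1)\times GL(1)$.
\end{thm}

\begin{proof}
\emph{Step 1: almost split sequences.} We use an argument of Auslander and Carlson \cite{AC}. The standard almost split sequence
\[ 0\to\Omega\one\to P(\one)\oplus H_1\oplus H_2\to\Omega^{-1}\one\to0 \]
gives an almost split triangle $\Omega^2\one\to E_1\oplus E_2\to\one\xrightarrow{w}\Omega\one$, where $E_i=\Omega H_i$.

Let $M$ be non-negligible and indecomposable. Then $w\otimes M\neq0$, because $\one$ is a summand of $M\otimes M^*$. A morphism $f:X\to M$ which is not split surjective is negligible. So is its adjoint $X\otimes M^*\to\one$, which is therefore killed by $w$. Thus $(w\otimes M)f=0$. It follows that tensoring with $M$ gives the almost split triangle ending in $M$.

Both $E_i\otimes M$ have non-zero superdimension, and together they have at most two non-projective summands. So each is stably indecomposable. Taking $M=E_i^*$ shows that $E_i$ is invertible in the stable category, and hence so is $H_i$. The neighbours of $M$ in the stable Auslander--Reiten quiver are the modules $E_i^{\pm1}\otimes M$.

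\emph{Step 2: the non-negligible strings.} A string which passes from $L_1$ to $L_2$ cannot return. So consecutive visits to $\one$ are separated by $\alpha^{\pm1}$ or $\beta^{\pm1}$. The relations force these pieces to alternate, both in kind and in direction. The trivial composition factors alternate in parity, so band modules have superdimension zero. The non-negligible strings are those with an odd number of visits to $\one$, namely
\[ u\,(\alpha^{\varepsilon}\beta^{-\varepsilon})^n\,v,\qquad n\geq0,\quad\varepsilon=\pm1 . \]
Here $u$ is empty or a single letter joining $K$ to $\one$, and $v$ is a zigzag through $L_1,\dots,L_l$ with $l\geq0$.

Each of the following moves adds or removes a hook or a cohook.
\begin{itemize}
\item If $l\geq2$, delete the last two letters.
\item Add or delete the letter $u$. The path in the opposite direction is then empty.
\item If $n\geq1$ and $u\alpha^\varepsilon$ is a directed path of length $p-1$, delete it together with the next letter. This lowers $n$ by one.
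\end{itemize}
In $O(n+l+1)$ moves we reach a string with $n=0$, $l\leq1$ and any prescribed $u$. So we reach $\one$, $H_1$ or $H_2$, up to parity.

\emph{Step 3: the group.} By Steps 1 and 2, every simple object of $\Rep(G)/\mathcal N$ is invertible. Modulo parity, these objects form an abelian group generated by $\Omega\one$ and $H_1$. The strings with $n,l\leq m$ give at least $m^2$ distinct elements of word length $O(m)$. So this group has rank two, and it is $\Z^2$. The simple objects of dimension $+1$ therefore generate the ordinary representation category of $GL(1)^2$, and the others are their parity shifts.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G^{red}$ is algebraic. By Lemma \ref{normal}, so are the envelopes of $G^0$ and of $G'$. Theorem \ref{two} gives $\dim U\leq1$. Theorems \ref{qr} and \ref{onedim}, applied to $G'$, show that $S/T$ occurs in the table.

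Conversely, suppose that $S/T$ occurs in the table. By Lemma \ref{normal}(c) we have $S^{red}=(S/T)^{red}$. Up to parity, the only non-negligible indecomposable module of $\Ga^{0|1}$ is $\one$. Those of $\Ga^{0|2}$ are the $\Omega^n\one$ with $n\in\Z$, by Kronecker's classification. For $\Ga$ and $\Ga^{1|1}$ see \cite{AK} and \cite{ES}. In defect one, \cite[Theorem 3.16]{ESS} identifies the envelope with that of the normalizer of a root subgroup of type $\mathfrak{sl}(1|1)$, modulo a finite subgroup. The resulting algebraic supergroups are tabulated there. The last row is Theorem \ref{queer}.

So $S^{red}$ is algebraic in every case. Lemmas \ref{normal}(b) and \ref{inj} give the exact sequence, and hence $G^{red}$ is algebraic.
\end{proof}

\subsection{The classical series}
Corollary \ref{series} is read off from the table. For $Q(2)$ and $SQ(3)$ we have $S=G$. For $P(2)$ we have $\Lie(S)=\mathfrak{spe}(2)\cong\mathfrak{pq}(2)$ and $G/S=GL(1)$, so the envelope is a torus of rank three. For $SQ(2)$ we have $S/T=\Ga^{0|3}$, which is not in the table.

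\begin{rem}
All non-trivial simple $Q(n)$-modules have superdimension zero. For this reason \cite[Section 3.2]{H} raises the possibility that the non-negligible indecomposable $Q(n)$-modules can be classified. Theorem \ref{queer} confirms this for $n=2$. For $n\geq3$ they depend on arbitrarily many parameters.

To see this, let $\fc$ consist of the diagonal matrices supported in the first three entries. The invariants $(\tr y)^6,(\tr y^2)^3,(\tr y^3)^2$ define a finite map $\mathbb P(\fc)\to\mathbb P^2$. Substitute them into two coprime ternary forms $g_1,g_2$ of equal degree, and form the cone $C_1$ of the resulting linear system. It has exactly one non-negligible summand $M$. By the proof of Proposition \ref{base}, $DS_p(M^D)$ has dimension three if $p$ lies over $\{g_1=g_2=0\}$, and dimension one otherwise. So $M$ determines this finite subset of $\mathbb P^2$.
\end{rem}

\end{document}
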